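\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\St}{{\mathrm S}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\PT}{{\mathrm{PT}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dH}{d_{\mathrm H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Gap Separation and Spectral Homogeneity]{Gap Separation and Spectral Homogeneity for Pastur--Tkachenko Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fillman and Lukic that a Schr\"odinger operator with a Pastur--Tkachenko potential has Carleson-homogeneous spectrum. Comparison with a single periodic approximant shows that, of two gaps whose midpoints are a small distance $r$ apart, one has length at most $r^2$. Homogeneity then follows from the pigeonhole principle.
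\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Schr\"odinger operator
\[
H_V u = -u'' + Vu
\]
in $L^2(\R)$. All potentials are real-valued and have finite \emph{Stepanov norm}
\[
\|V\|_{\St} = \sup_{x \in \R} \left( \int_x^{x+1} |V(t)|^2 \, dt \right)^{1/2};
\]
they need not be continuous or bounded. We are interested in how thick the spectrum $\sigma(H_V)$ must be when $V$ is very well approximated by periodic functions. The next two definitions make this precise.

\begin{defi}
A potential $V$ belongs to the \emph{Pastur--Tkachenko class} $\PT(\R)$ if there are $T_n$-periodic potentials $V_n \in L^2_{\loc}(\R)$, with $T_n$ dividing $T_{n+1}$, for which
\begin{equation} \label{eq:pt}
\lim_{n \to \infty} e^{bT_{n+1}} \|V - V_n\|_{\St} = 0 \quad \text{for all } b > 0.
\end{equation}
\end{defi}

\begin{defi}
Write $B_\delta(x) = (x-\delta,x+\delta)$, and let $|A|$ be the Lebesgue measure of $A$. A closed set $\Sigma \subseteq \R$ is $\tau$-\emph{homogeneous}, in the sense of Carleson \cite{C}, if for some $\delta_0 > 0$ the inequality $|B_\delta(x) \cap \Sigma| \geq \tau\delta$ holds whenever $x \in \Sigma$ and $0 < \delta \leq \delta_0$.
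\end{defi}

Our purpose is to give a simple proof of the main theorem of Fillman and Lukic \cite[Theorem~1.1]{FL}, which is the last assertion of the following statement.

\begin{theorem} \label{t:main}
For every $V \in \PT(\R)$, there is $\delta_1 > 0$ such that
\begin{equation} \label{eq:main}
|B_\delta(x) \cap \sigma(H_V)| \geq \delta - 7\delta^2
\quad \text{for all } x \in \sigma(H_V), \ 0 < \delta \leq \delta_1.
\end{equation}
In particular, $\sigma(H_V)$ is $\tau$-homogeneous for each $0 < \tau < 1$.
\end{theorem}

The interest of this result comes from inverse spectral theory. On a homogeneous spectrum with finite total gap length, reflectionless potentials are almost periodic by Sodin--Yuditskii \cite{SY}, and their spectral measures are absolutely continuous by Gesztesy--Yuditskii \cite{GY}. The operators of Pastur and Tkachenko \cite{PT1,PT2} are among the basic aperiodic examples with absolutely continuous spectrum, so they are a natural place to look for homogeneity.

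The proof in \cite{FL} follows a scheme introduced by Fillman \cite{F1}. One bounds the measure lost between consecutive periodic spectra, adds the losses to obtain homogeneity uniformly along the sequence of approximants, and passes to the limit by semicontinuity of Lebesgue measure. The later proofs for Jacobi matrices in \cite[Appendix~B]{F2} and, under a weaker approximation hypothesis, in Gomez Solis \cite{GS} have the same structure. In the continuum, \cite{FL} also needs a perturbation bound for the individual periodic eigenvalues. That bound grows like the square root of the energy, and must be balanced against the growth of the bands throughout the argument.

We simplify this in two ways. First, we work with the gaps of $\sigma(H_V)$ itself. Between two of its gaps lies a whole band of any sufficiently accurate approximant, so long gaps are far apart. Listing the gaps in $B_\delta(x)$ by length then gives \eqref{eq:main} at once. Consecutive approximants are never compared, and no limit of measures is taken. Second, a Weyl sequence argument shows that the spectrum is locally Lipschitz in the Stepanov norm, uniformly in the energy. This replaces both the eigenvalue bounds and the resolvent convergence argument of \cite{FL}, and it removes the energy from all later estimates. The only outside results we use are textbook ones.

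Several ingredients are borrowed. Bounding band lengths by Cauchy's estimate for the discriminant is the method of \cite{FL}, although we use Gronwall's inequality in place of the growth bound quoted there from \cite{PF}. Choosing the approximant according to the length scale goes back to \cite{F1}. Deducing homogeneity from separation of gaps, by setting one gap aside and summing the rest, is the approach of Damanik--Goldstein--Lukic \cite{DGL} to small quasi-periodic potentials; see also \cite[Section~7]{LYZZ} and the criterion recorded in \cite{PY}. The gaps in \cite{DGL} are organized by their labels, whereas we order them by length, as is customary for Newhouse thickness \cite{N}. Finally, for Lipschitz bounds on eigenvalues on a compact interval that are uniform in the index, see \cite{CQ}.

Section~\ref{sec:floq} bounds the bands of a periodic operator from below, and Section~\ref{sec:stab} proves the Lipschitz estimate. Section~\ref{sec:gaps} contains the argument with gaps, which involves only subsets of $\R$. These three sections are independent, and they are combined in Section~\ref{sec:proof} to prove Theorem~\ref{t:main}. Section~\ref{sec:discrete} treats Jacobi matrices.

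\section{Band Lengths for Periodic Potentials} \label{sec:floq}

Let $V \in L^2_{\loc}(\R)$ have period $T$. For $z \in \C$, the \emph{discriminant} $\Delta(z)$ is the trace of the linear map $(y(0),y'(0)) \mapsto (y(T),y'(T))$ defined by the solutions of
\begin{equation} \label{eq:ode}
-y'' + Vy = zy.
\end{equation}
We use the basic theorem of Floquet theory \cite[Chapter~12]{W}: the function $\Delta$ is entire, and $\sigma(H_V)$ is a union of compact intervals, called \emph{bands}, each of which is mapped by $\Delta$ onto $[-2,2]$.

\begin{lemma} \label{l:bands}
If $V$ has period $T$, $\|V\|_{\St} \leq Q$, and $\sigma(H_V) \subseteq [1,\infty)$, then every band has length at least $e^{-(Q+1)(T+1)}$.
\end{lemma}

\begin{proof}
Let $E = k^2$ with $k \geq 1$, and let $|z - E| \leq 1$. In terms of $Y = (y, y'/k)^\top$, equation \eqref{eq:ode} reads
\[
Y' = k \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} Y
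+ \frac{V + E - z}{k} \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix} Y.
\]
The first matrix is skew-adjoint, so $(|Y|^2)' \leq 2(|V|+1)|Y|^2$. Since $\int_0^T (|V|+1) \leq (Q+1)(T+1)$, Gronwall's inequality shows that the map $Y(0) \mapsto Y(T)$ has norm at most $M = e^{(Q+1)(T+1)}$. Its trace is $\Delta(z)$, so $|\Delta(z)| \leq 2M$. Cauchy's estimate now gives $|\Delta'(E)| \leq 2M$ for every $E \geq 1$. As $\Delta$ varies by $4$ on a band, the band has length at least $2/M$.
\end{proof}

\section{Stability of the Spectrum} \label{sec:stab}

In this section, $\|\cdot\|$ is the norm of $L^2(\R)$. We begin with a variant of the standard relative bound for uniformly locally square-integrable potentials (compare \cite[Theorem~XIII.96]{RS}). The point is that the constant does not depend on $E$.

\begin{lemma} \label{l:sobolev}
If $\|W\|_{\St} < \infty$, $u \in H^2(\R)$, and $E \in \R$, then
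\begin{equation} \label{eq:relbound}
\|Wu\| \leq 2\|W\|_{\St} \left( \|u\| + \|u\|^{1/2} \|u'' + Eu\|^{1/2} \right).
\end{equation}
\end{lemma}

\begin{proof}
For $v \in H^1(\R)$ and $I = [j,j+1]$, the fundamental theorem of calculus gives $\sup_I |v|^2 \leq \int_I (|v|^2 + 2|v||v'|)$. Multiplying by $\int_I |W|^2 \leq \|W\|_{\St}^2$, summing over $j \in \Z$, and using Cauchy--Schwarz, we get
\begin{equation} \label{eq:sobolev}
\|Wv\| \leq \|W\|_{\St} (\|v\| + \|v'\|).
\end{equation}
Now write $u = u_+ + u_-$, where $\widehat{u}_\pm$ is the restriction of the unitary Fourier transform $\widehat u$ to $\{\pm\xi > 0\}$. Put $k = \max(E,0)^{1/2}$ and $v_\pm(x) = e^{\mp ikx} u_\pm(x)$. Then $\|v_\pm\| \leq \|u\|$, and
\[
\|v_\pm'\|^2
= \int_{\pm\xi > 0} (|\xi| - k)^2 |\widehat u|^2 \, d\xi
\leq \int_\R |\xi^2 - E| \, |\widehat u|^2 \, d\xi
\leq \|u\| \, \|u'' + Eu\|.
\]
Since $\|Wu\| \leq \|Wv_+\| + \|Wv_-\|$, the lemma follows from \eqref{eq:sobolev}.
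\end{proof}

Taking $E = 0$ shows that $W$ has relative bound zero with respect to $-d^2/dx^2$. By the Kato--Rellich theorem, all our Schr\"odinger operators are therefore self-adjoint on the same domain, $H^2(\R)$.

We write $\dH$ for the Hausdorff distance between nonempty closed, possibly unbounded, subsets of $\R$. Thus $\dH(A,B) \leq \varepsilon$ means that each point of either set is within $\varepsilon$ of a point of the other.

\begin{theorem} \label{t:lip}
If $\|U\|_{\St}, \|V\|_{\St} \leq Q$, then
\[
\dH(\sigma(H_U), \sigma(H_V)) \leq 4(Q+1) \|U - V\|_{\St}.
\]
\end{theorem}

\begin{proof}
Let $E \in \sigma(H_V)$ and $0 < \eta \leq 1$. By Weyl's criterion, there is $u \in H^2(\R)$ with $\|u\| = 1$ and $\|(H_V - E)u\| \leq \eta$. Put $a = \|u'' + Eu\|^{1/2}$. By \eqref{eq:relbound},
\[
a^2 - 1 \leq \|Vu\| \leq 2Q(1+a),
\]
so $a - 1 \leq 2Q$. The spectral theorem and a second application of \eqref{eq:relbound} give
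\[
\dist(E,\sigma(H_U)) \leq \|(H_U - E)u\|
\leq \eta + \|(U-V)u\|
\leq \eta + 4(Q+1)\|U-V\|_{\St}.
\]
Let $\eta \to 0$, and then exchange the roles of $U$ and $V$.
\end{proof}

\section{Separation of Gaps} \label{sec:gaps}

Throughout this section, $\Sigma, \Sigma_1, \Sigma_2, \ldots$ are nonempty closed subsets of $\R$. We assume that there are numbers $\ell_n > 0$ and $\varepsilon_n \to 0$ such that, for all $n \geq 1$,
\begin{enumerate}[(i)]
\item $\Sigma_n$ is a union of closed intervals, each of length at least $\ell_n$;
\item $\dH(\Sigma,\Sigma_n) \leq \varepsilon_n$;
\item $2\varepsilon_n \leq \ell_{n+1}^2$.
\end{enumerate}

\begin{lemma} \label{l:sep}
Let $G, G' \subseteq \R \setminus \Sigma$ be nonempty bounded open intervals with a point of $\Sigma$ between them. If their midpoints are at distance $r \leq \ell_1$, then $\min(|G|,|G'|) \leq r^2$.
\end{lemma}

\begin{proof}
Let $g = \min(|G|,|G'|)$, let $c < c'$ be the midpoints, and fix $x \in \Sigma \cap (c,c')$. We claim that
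\begin{equation} \label{eq:key}
g > 2\varepsilon_n \quad \Longrightarrow \quad r > \ell_n.
\end{equation}
Indeed, if $g > 2\varepsilon_n$, then $c$ and $c'$ are at distance more than $\varepsilon_n$ from $\Sigma$. By (ii), the set $\Sigma_n$ contains neither $c$ nor $c'$, but it meets $[x - \varepsilon_n, x + \varepsilon_n] \subseteq (c,c')$. Hence one of the intervals in (i) lies inside $(c,c')$, and $r > \ell_n$.

Since $\varepsilon_n \to 0$, \eqref{eq:key} shows that $r > \ell_n$ for large $n$. As $r \leq \ell_1$, there is an $n$ with $\ell_{n+1} < r \leq \ell_n$. For this $n$, \eqref{eq:key} and (iii) give $g \leq 2\varepsilon_n \leq \ell_{n+1}^2 < r^2$.
\end{proof}

\begin{coro} \label{c:homog}
If $x \in \Sigma$ and $0 < \delta \leq \ell_1/2$, then $|B_\delta(x) \cap \Sigma| \geq \delta - 7\delta^2$.
\end{coro}

\begin{proof}
List the components of the bounded open set $B_\delta(x) \setminus \Sigma$, if there are any, as $G_0, G_1, \ldots$ in order of nonincreasing length. Any two of them have a point of $\Sigma$ between them. Since $x \notin G_0$, we have $|G_0| \leq \delta$. For $j \geq 1$, the $j+1$ midpoints of $G_0, \ldots, G_j$ lie in $B_\delta(x)$, so two of them are at distance at most $2\delta/j \leq \ell_1$. The two corresponding components are at least as long as $G_j$, so $|G_j| \leq (2\delta/j)^2$ by Lemma~\ref{l:sep}. Therefore
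\[
|B_\delta(x) \cap \Sigma| \geq 2\delta - \delta - \sum_{j=1}^\infty \frac{4\delta^2}{j^2} \geq \delta - 7\delta^2. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}} \label{sec:proof}

It remains to check (i)--(iii) for $\Sigma = \sigma(H_V)$ and $\Sigma_n = \sigma(H_{V_n})$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $V_n$ be as in \eqref{eq:pt}. The norms $\|V_n\|_{\St}$ are bounded and $\sigma(H_0) = [0,\infty)$, so Theorem~\ref{t:lip} with $U = 0$ shows that the sets $\Sigma_n$ have a common lower bound. Adding the same constant to $V$ and to every $V_n$ preserves \eqref{eq:pt} and translates the spectra, so we may assume that $\Sigma_n \subseteq [1,\infty)$ for all $n$. Having done so, put $Q = \sup_n \|V_n\|_{\St} \geq \|V\|_{\St}$ and
\[
\ell_n = e^{-(Q+1)(T_n+1)},
\qquad
\varepsilon_n = 4(Q+1)\|V - V_n\|_{\St}.
\]
Then $\varepsilon_n \to 0$, (i) holds by Lemma~\ref{l:bands}, and (ii) holds by Theorem~\ref{t:lip}. Condition \eqref{eq:pt} with $b = 2(Q+1)$ says that $\varepsilon_n / \ell_{n+1}^2 \to 0$, so (iii) holds once we discard finitely many approximants and renumber. Corollary~\ref{c:homog} now gives \eqref{eq:main} with $\delta_1 = \ell_1/2$. For $0 < \tau < 1$, it follows that $\Sigma$ is $\tau$-homogeneous with $\delta_0 = \min(\delta_1, (1-\tau)/7)$.
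\end{proof}

\noindent \textit{Remark.} The proof uses \eqref{eq:pt} for only one value of $b$, and it does not use the divisibility of the periods. If we instead take $b = p(Q+1)$ with any $p > 1$, the exponent $2$ in (iii) and in Lemma~\ref{l:sep} becomes $p$. The lower bound in \eqref{eq:main} then becomes $\delta - (2\delta)^p \sum_{j \geq 1} j^{-p}$, with $\delta_1$ depending on $p$.

\section{Jacobi Matrices} \label{sec:discrete}

Corollary~\ref{c:homog} also yields the Jacobi case of \cite[Theorem~6.1]{FL}. Given bounded real sequences $(a_j)$ and $(b_j)$, the associated Jacobi matrix acts on $\ell^2(\Z)$ by $(Ju)_j = a_{j-1}u_{j-1} + b_j u_j + a_j u_{j+1}$.

\begin{theorem}
Suppose that $\inf_j a_j > 0$, and that there are $p_n$-periodic Jacobi matrices $J_n$ with $e^{Cp_{n+1}} \|J - J_n\| \to 0$ for all $C > 0$. Then $\sigma(J)$ is $\tau$-homogeneous for each $0 < \tau < 1$.
\end{theorem}

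\begin{proof}
Take $\Sigma = \sigma(J)$ and $\Sigma_n = \sigma(J_n)$. Since the operators are bounded and self-adjoint, (ii) holds with $\varepsilon_n = \|J - J_n\|$. For large $n$, the coefficients $a_{n,j}, b_{n,j}$ of $J_n$, the reciprocals $a_{n,j}^{-1}$, and the sets $\Sigma_n$ are uniformly bounded, and $a_{n,j} > 0$. The discriminant $\Delta_n(E)$ of $J_n$ is the trace of a product of $p_n$ matrices
\[
\frac{1}{a_{n,j}} \begin{pmatrix} E - b_{n,j} & -1 \\ a_{n,j}^2 & 0 \end{pmatrix}.
\]
On $\Sigma_n$, these matrices and their $E$-derivatives are bounded by a constant $K$ independent of $n$ and $j$. Hence $|\Delta_n'| \leq 2p_n K^{p_n} \leq 2(2K)^{p_n}$ there. Again $\Sigma_n$ is a union of bands, each mapped by $\Delta_n$ onto $[-2,2]$ (see \cite[Chapter~5]{S}), so (i) holds with $\ell_n = (2K)^{-p_n}$. The hypothesis gives (iii) for large $n$, and Corollary~\ref{c:homog} applies.
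\end{proof}

\end{document}
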